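\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{{\textstyle\sum}\hspace{-1.05em}\int}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{The pressure of the gluon plasma at seventh order in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure of the SU(3) gluon plasma has recently been completed to order $\alpha^3$. We obtain the next term, $p/p_0\ni(c_7+\tilde c_7\ln\alpha)\,\alpha^{7/2}$. It is derived in closed form up to one constant of a three-dimensional theory, which we take from published three-dimensional lattice results. This gives $\tilde c_7=-7.589$ and $c_7=180\pm40$, with no input from four-dimensional simulations. The new term is larger than the preceding one at $300T_c$. With the soft contributions included to all orders, the remaining difference from four-dimensional lattice data is described by a single term of order $\alpha^4$. We then find $p/T^4=1.699(3)$ at $10^3T_c$, which disfavors a proposed $0.8\%$ reduction of the lattice pressure.
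\end{abstract}

\maketitle

\section{Introduction}

The pressure of the gluon plasma approaches its free limit $p_0=\frac{8\pi^2}{45}T^4$ only logarithmically. In the running coupling $\alpha=g^2/4\pi$, the approach is described by the expansion
\be
 p_{(n)}=p_0\Big[1+\sum_{m=2}^n C_m\,\alpha^{m/2}\Big],
 \qquad C_m=c_m+\tilde c_m\ln\alpha\quad(m\le7).
 \label{series}
\ee
From $m=6$ on, the coefficients are sensitive to the non-perturbative magnetic sector \cite{Linde,KLRS}.

Jackson and Peshier \cite{JP} matched \eq{series} to the lattice interaction measure of Ref.~\cite{Bors} and estimated $c_6=-95\pm6$. They inferred that the published $p/T^4$ should be shifted by $\Delta\sigma\approx-0.014$, which at $10^3T_c$ means $1.688$ instead of $1.702(2)$. In support of their fit, they found the term of order $\alpha^{7/2}$ to be compatible with zero above $300T_c$.

The coefficient $c_6$ has since been calculated \cite{Hel,Gra}, and Ref.~\cite{Hel} names order $g^7$ as a natural next step. We take that step here. After collecting the known results, we derive $C_7$ in terms of one five-loop constant of the dimensionally reduced theory, and fix this constant from the simulations of Ref.~\cite{HKLRS}. We then return to the question of Ref.~\cite{JP}, the absolute value of the pressure at large $T$. All numerical input is taken from the literature.

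\section{What is known}\label{sec2}

Let $a=\alpha/\pi$. At the $\overline{\rm MS}$ scale $\mu=2\pi T$, the pressure to order $n=6$ is $p_0P_6$, with \cite{KLRS,Gra}
\be
 P_6=1-\tfrac{15}{4}a+30a^{3/2}+(237.2+67.5\ln a)a^2-799.1a^{5/2}+(q_c-1134.8\ln a)a^3 .
 \label{P6}
\ee
The four-loop calculation \cite{Hel} gives $q_c=-3591\pm17\pm250$, or $c_6=-74\pm8$. The larger error comes from the magnetic constant $\beta_G$ \cite{DiRenzo}. The independent result \cite{Gra} agrees within its errors.

Beyond this order it is best to separate scales \cite{BN}, $p=p_{\rm hard}+p_{\rm soft}$. The hard part is a series in integer powers of $a$. The soft part is $-T{\cal F}$, where ${\cal F}$ is the vacuum energy density of electrostatic QCD (EQCD),
\be
 {\cal L}_E=\tfrac12{\rm Tr}F_{ij}^2+{\rm Tr}[D_i,A_0]^2+m^2\,{\rm Tr}A_0^2+\lambda\,({\rm Tr}A_0^2)^2+\dots
 \label{EQCD}
\ee
This theory has the gauge coupling $g_E$ and its own $\overline{\rm MS}$ scale $\mu_3$. At leading order, $g_E^2=g^2T$, $m=gT$ and $\lambda=3g^4T/8\pi^2$.

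For the terms displayed in \eq{EQCD}, ${\cal F}$ is known to four loops \cite{KLRS3d}. Its two- and four-loop parts, and the term with $\beta_G$, produce only integer powers of $a$. The rest reads (see Eqs.~(2.7) and (A.1) of \cite{HKLRS})
\be
 {\cal F}\ni-\frac{8m^3}{12\pi}
 +\frac{8m}{(4\pi)^3}\Big[9Kg_E^4-30g_E^2\lambda\Big(\frac14+\ln\frac{\mu_3}{2m}\Big)+{\cal O}(\lambda^2)\Big]
 +g_E^6\,F_R(x,y),
 \label{F}
\ee
where $K=\frac{89}{24}+\frac{\pi^2}6-\frac{11}6\ln2=4.08250$, $x=\lambda/g_E^2$ and $y=m^2/g_E^4$. The remainder $F_R$ collects everything beyond four loops, including non-perturbative effects.

Hietanen {\em et al.}\ \cite{HKLRS} measured the $y$-derivative of $F_R$ on three-dimensional lattices, along the physical lines on which $x$ falls as $1/y$. In terms of $u=y^{-1/2}$, their continuum results for $0.39\lesssim u\lesssim1.6$ are represented by
\be
 R(u)\equiv y^{3/2}\,\partial_yF_R\simeq r_1+r_2u+r_3u^2,
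 \label{R}
\ee
with $r_1=0.0200(8)$, $r_2=-0.0191(14)$, $r_3=0.0149(6)$ and $\chi^2/{\rm dof}=2.6$. They noted that this implies a sizable positive contribution at order $g^7$, and that it worsened a fit of the then unknown $c_6$ to four-dimensional data. The remainder is not included in Refs.~\cite{Hel,Gra}.

The possible sources of $g^7$ terms have been listed in Refs.~\cite{MS,GMS}. Ref.~\cite{GMS} calculated the three-loop Debye mass and the resulting piece of the $m^3$ term. To our knowledge, the complete coefficient has not been given.

\section{Dimensional reduction beyond sixth order}

We first dispose of the operators omitted in \eq{EQCD}. An operator of four-dimensional mass dimension $4+2k$ is induced at one loop or later. At momenta of order $m$ it is therefore suppressed by $g^2(m/T)^{2k}$ relative to the kinetic terms. An $\ell$-loop vacuum graph scales as $Tm^3(g_E^2/m)^{\ell-1}$, so with one insertion it is of order
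\be
 g^{4+2k+\ell}\,T^4 .
\ee
Only $k=\ell=1$ can contribute at order $g^7$, and then the operator must be bilinear in the fields. The gauge-field loop has no scale and vanishes. This leaves $\eta\,{\rm Tr}(D^2A_0)^2$, with $\eta\sim g^2/T^2$ \cite{Chapman,HKLRS}. For each color it adds to ${\cal F}$ the amount
\be
 \frac\eta2\int\!\frac{d^dk}{(2\pi)^d}\,\frac{k^4}{k^2+m^2}=-\frac{\eta m^5}{8\pi},
\ee
in dimensional regularization with $d=3-2\ep$. This is exactly the change of $-m^3/12\pi$ under $m^2\to m^2+\eta m^4$, which is the shift of the tree-level pole. The operator is thus fully accounted for if $m$ in \eq{F} is matched to the pole of the static propagator. We use this definition from now on.

\subsection{Debye mass to three loops}\label{sec3A}

The $d$-dimensional expression for this mass is Eq.~(3.3) of Ref.~\cite{GMS}. We evaluate it again, because one of its ingredients needs to be corrected. Let $\gamma$ be Euler's constant and
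\be
 L=\ln\frac{\mu e^\gamma}{4\pi T},\qquad Z_1=\frac{\zeta'(-1)}{\zeta(-1)}=1.985054,\qquad I_n=\si_P\frac1{P^{2n}} .
\ee
We abbreviate $i_2=16\pi^2I_2=e^{2L\ep}[1/\ep+{\cal O}(\ep)]$ and $b=3a/4$. With the rational coefficients expanded in $\ep$, the bare mass is
\begin{align}
 m_B^2&=16\pi^2(d-1)^2I_1\Big[b_B+\big(\tfrac{11}3+\tfrac53\ep+\tfrac23\ep^2\big)i_2\,b_B^2+W\,b_B^3\Big],
 \label{mB}\\
 W&=\big(\tfrac{121}9+\tfrac{137}9\ep+\tfrac{955}{18}\ep^2\big)i_2^2-\tfrac{56}{45}\zeta(3)\nonumber\\
 &\quad+\frac{e^{4L\ep}}{2\ep}\big[(7d-13)j_{11}+32(d-4)j_{12}+2(d-7)j_{13}\big].
 \label{W}
\end{align}
Here $j_n=(4\pi)^4\ep^2e^{-4L\ep}J_n/I_1$, where $J_{11},J_{12},J_{13}$ are the three-loop sum-integrals of Ref.~\cite{GMS}. To ${\cal O}(\ep)$,
\be
 j_{11}=-3\big(1-\tfrac23\ep\big),\qquad j_{12}=\tfrac18\big(1+\tfrac{55}6\ep\big),\qquad j_{13}=-\tfrac53(1+\xi\ep).
 \label{j}
\ee
The first two are from Ref.~\cite{J}. We now derive $\xi$, using the tensor decomposition of Arnold and Zhai \cite{AZ}.

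The sum-integral in question is
\be
 J_{13}=\si_P\si_Q\si_R\frac{(Q-R)^4}{P^6\,Q^2(Q-P)^2R^2(R-P)^2}.
\ee
Introduce the one-loop functions
\be
 \Pi=\si_Q\frac1{Q^2(Q-P)^2},\qquad
 \bar\Pi_{\mu\nu}=2I_1\delta_{\mu\nu}-\si_Q\frac{(2Q-P)_\mu(2Q-P)_\nu}{Q^2(Q-P)^2}.
\ee
The tensor $\bar\Pi$ is transverse, with trace $2(d-1)I_1+P^2\Pi$. Put $q=Q-P/2$ and $r=R-P/2$. Terms odd in $q$ drop out, so $(Q-R)^4\to(q^2+r^2)^2+4(q\cdot r)^2$. The sum-integrals over $Q$ and $R$ then give
\be
 \tfrac14P^4\Pi^2-2I_1P^2\Pi+(5-d)I_1^2+\tfrac14\bar\Pi_{\mu\nu}\bar\Pi_{\mu\nu}.
\ee
Next write $\bar\Pi_{\mu\nu}\bar\Pi_{\mu\nu}=(\bar\Pi_{\mu\mu})^2/d+\hat\Pi^2$, where $\hat\Pi$ is the traceless transverse part. Up to a finite multiple of $I_1^2I_3$,
\be
 J_{13}=\frac{d+1}d\Big[\frac14J_{11}-I_1\si_P\frac{\Pi}{P^4}\Big]+\frac14\si_P\frac{\hat\Pi^2}{P^6},
 \label{J13}
\ee
with $J_{11}=\si_P\Pi^2/P^2$. The two-loop sum-integral equals $-I_2^2/[(d-2)(d-5)]$ \cite{LS}. By \eq{j}, the first term of \eq{J13} therefore contributes $-\frac53(1+\ep/6)$ to $j_{13}$.

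The last term of \eq{J13} is ultraviolet finite, because $\hat\Pi={\cal O}(T^4/P^2)$ at large $P$. It has an infrared pole at $P_0=0$, where $\hat\Pi^2=\frac{d-1}d(\Pi_E-\Pi_M)^2$ in terms of the electric and magnetic eigenvalues of $\bar\Pi$. The mode $Q_0=0$ contributes $0$ to $\Pi_E$ and $Tp^{1-2\ep}/16$ to $\Pi_M$. The other modes give series in $p^2$, with linear coefficients $(4-d)I_2/3$ and $I_2/3$, respectively. Hence
\be
 \Pi_E-\Pi_M={\rm const}-\frac{T}{16}\,p^{1-2\ep}+\frac{p^2}{24\pi^2}+{\cal O}(p^4).
\ee
Only the $p^3$ term in the square yields a pole, namely
\be
 \frac14\cdot\frac23\cdot\Big(\!-\frac{T}{192\pi^2}\Big)\frac T{2\pi^2}\int_0\frac{dp}{p^{1+4\ep}}\ \to\ \frac{T^2}{36(4\pi)^4\ep}.
\ee
This adds $\ep/3$ to $j_{13}$, so
\be
 \xi=\tfrac16-\tfrac15=-\tfrac1{30}.
 \label{xi}
\ee
As a check, \eq{xi} predicts $-0.10035$ for the simple pole of $(4\pi)^4I_1J_{13}/T^4$ at $\mu=2\pi T$. Table~1 of Ref.~\cite{Gra} lists $-0.1004$.

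The last line of \eq{W} now equals $e^{4L\ep}\big[-\frac{22}{3\ep}+10+\frac{20}3\xi\big]$. We renormalize the coupling by
\[
 b_B=b\Big[1-\frac{11}{3\ep}b+\Big(\frac{121}{9\ep^2}-\frac{17}{3\ep}\Big)b^2\Big]
\]
and use $(d-1)^2I_1=\frac13T^2[1+2\ep(L-\gamma+Z_1)]$. The double pole and the ${\cal O}(\ep)$ term of $i_2$ cancel, leaving
\begin{align}
 m_B^2=g^2T^2\big[1+2\ep(L-\gamma+Z_1)\big]\Big\{&1+\frac a4(22L+5)\nonumber\\
 &+\frac{a^2}{16}\Big(\!-\frac{90}\ep+484L^2+64L+\frac{1047}2+60\xi-\frac{56}5\zeta(3)\Big)\Big\}.
\end{align}
The remaining pole is removed by the EQCD counterterm, Eq.~(3.9) of \cite{GMS},
\[
 \delta m^2=-g^2T^2\,\frac{a^2}{16}\,\frac{90}\ep\,\big[1+2\ep(L-1)\big]\Big(\frac{\mu}{\mu_3}\Big)^{4\ep}.
\]
For $m^2=m_B^2-\delta m^2$ we obtain
\begin{align}
 m^2&=(2\pi T)^2a\,\big(1+\delta_1a+\delta_2a^2\big),\qquad \delta_1=\tfrac14(22L+5),\label{m}\\
 16\,\delta_2&=484L^2+424L-360\ln\frac{\mu_3}{4\pi T}-180(\gamma+Z_1)+\frac{683}2-\frac{56}5\zeta(3).\nonumber
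\end{align}
For general $\xi$ the rational constant is $\frac{687}2+60\xi$. The value $\frac{731}2$ printed in Ref.~\cite{GMS} corresponds to $\xi=\frac16+\frac15$, that is, to the opposite sign of the infrared pole.\footnote{The original calculation of $J_{13}$ has a 2026 erratum \cite{GS}, which we have not seen, and Ref.~\cite{Gra} already uses a value consistent with \eq{xi}. We claim no priority for this correction. It changes $c_7$ by $-1.2$.}

\subsection{Pressure to order $n=7$}\label{sec3B}

We need the large-$y$ form of the remainder. By dimensional analysis, its leading part is proportional to $g_E^8/m$ and independent of $\lambda$. Since $x\sim g^2$, terms that depend on $\lambda$ start at order $g^9$. So
\be
 F_R=y^{-1/2}(A+B\ln y)+\dots,
 \label{AB}
\ee
where the omitted terms contribute to the pressure at order $g^8$ and beyond, up to logarithms.

The coefficient $B$ follows from the argument used at order $g^6$ in Ref.~\cite{KLRS}. At $\lambda=0$, EQCD has no mass counterterm, and its vacuum counterterm is polynomial in $m^2$. The logarithm in \eq{AB} is therefore of infrared origin. The magnetic sector contributes \cite{KLRS,DiRenzo}
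\be
 {\cal F}_G=-\frac{216\,g_M^6}{(4\pi)^4}\Big[\kappa\ln\frac{\mu_3}{6g_M^2}+\beta_G\Big],\qquad
 \kappa=\frac{43}{12}-\frac{157\pi^2}{768}=1.56572,
\ee
where $g_M^2=g_E^2\,[1-1/(16\pi\sqrt y)+\dots]$ \cite{Gio}. Higher magnetic operators are suppressed by a further factor $y^{-3/2}$. The $\mu_3$-dependence of the term of relative order $y^{-1/2}$ must cancel against the five-loop graphs, whose only scale is $m$. This turns the logarithm into $\ln(m/g_E^2)=\frac12\ln y$ and gives
\be
 B=\frac{216}{(4\pi)^4}\cdot\frac3{16\pi}\cdot\frac\kappa2=\frac{81\kappa}{(4\pi)^5}=4.05\cdot10^{-4}.
\ee

Now define $\hat m=m/2\pi T$, $\hat g=g_E^2/4\pi^2T$ and $\hat\lambda=\lambda/6\pi^2T$. Then \eq{F} becomes
\be
 \frac{p_{\rm soft}}{p_0}\ni30\hat m^3-\frac{405}2K\hat g^2\hat m
 +\frac{2025}2\hat g\hat\lambda\hat m\Big(\frac14+\ln\frac{\mu_3}{2m}\Big)-360\pi^4\hat g^3F_R .
 \label{psoft}
\ee
We insert \eq{m}, $\hat g=a[1+\frac a4(22L+1)]$ \cite{KLRS}, $\hat\lambda=a^2$ and $y=1/(4\pi^2a)$. The coefficients of $a^{7/2}$ in the four terms are, in order,
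\begin{align*}
 &45\,\delta_2+\tfrac{45}4\delta_1^2, &
 &-\tfrac{405}{16}K\,(110L+9),\\
 &\tfrac{2025}2\Big(\tfrac14+\ln\frac{\mu_3}{4\pi T}-\tfrac12\ln a\Big), &
 &-720\pi^5A+\tfrac{3645}{64}\,\kappa\ln(4\pi^2a).
\end{align*}
No other contribution has this power of $a$. The sum gives the term $(k_7+\tilde k_7\ln a)\,a^{7/2}$ in $p/p_0$, with
\begin{align}
 \tilde k_7&=\frac{3645}{64}\kappa-\frac{2025}4=-417.08,\label{k7t}\\
 k_7&=\frac{45}{16}\Big[605L^2+479L+\frac{1751}4-\frac{56}5\zeta(3)-180(\gamma+Z_1)\Big]\nonumber\\
 &\quad-\frac{405}{16}K\,(110L+9)+\frac{3645}{64}\kappa\ln(4\pi^2)-720\pi^5A .
 \label{k7}
\end{align}

There are three checks.
\begin{itemize}
\item The scale $\mu_3$ has canceled between the three-loop mass and the three-loop vacuum energy.
\item At order $a^{5/2}$, Eq.~\eq{psoft} gives $k_5=-\frac{405}2K+45\delta_1$. At $\mu=2\pi T$ this is $-799.1$, as in \eq{P6}.
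\item With $da/d\ln\mu=-\frac{11}2a^2-\frac{51}4a^3$, independence of $\mu$ requires $dk_7/dL=45\cdot\frac{51}4+\frac{55}4k_5$. Both sides equal $\frac{45}{16}(1210L+479)-\frac{22275}8K$.
\end{itemize}

At $\mu=2\pi T$, the first three terms of \eq{k7} are $-237.15$, $387.77$ and $327.78$. In the notation of \eq{series},
\be
 \tilde c_7=-7.589,\qquad c_7=17.39-4009\,A .
 \label{c7A}
\ee

It remains to fix $A$. By \eq{AB}, $R(u)\to-\frac12A+B(1+\ln u)$ for $u\to0$. The fit \eq{R} contains no logarithm, but the effect is small. A quadratic fitted to $\ln u$ in the measured range has an intercept between about $-2.5$ and $-1.0$, the values for the Taylor polynomials at the two ends. Thus $-\frac12A=r_1+0.0003(3)=0.0203(9)$.

The main uncertainty is the extrapolation to $u=0$. At the weakest simulated coupling $R\approx0.015$, so the extrapolation amounts to $0.005$. We assign all of it as a systematic error. This is an estimate and not a bound. It gives $A=-0.041\pm0.010$ and
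\be
 \boxed{\ c_7=180\pm40,\qquad \tilde c_7=-7.589\qquad(\mu=2\pi T).\ }
 \label{c7}
\ee
At $\alpha=0.07$ we have $C_7\approx200$. About four fifths of this comes from $A$, and hence from the measurement \cite{HKLRS}.

\subsection{Pressure beyond order $n=7$}\label{sec3C}

The uncertainty of $A$ matters little for the pressure itself. At leading order $u=g$, so the temperatures of interest lie inside the range where $R$ was measured. We therefore keep the remainder unexpanded, using $F_R=-2\int_0^uR\,du'$ as in Ref.~\cite{HKLRS}. The variation of $x$ along the integration path affects this only at order $g^9$. At $\mu=2\pi T$,
\begin{align}
 p/p_0&=P_6+\delta_7+\delta_R+h\,a^4,\label{P}\\
 \delta_7&=(150.62-506.25\ln a)\,a^{7/2},\nonumber\\
 \delta_R&=1440\pi^5a^{7/2}\big(r_1+\tfrac12r_2g+\tfrac13r_3g^2\big),\qquad g=2\pi\sqrt a .\nonumber
\end{align}
The first three terms contain no adjustable parameter and are complete through order $g^7$. Everything omitted is of order $a^4$ or higher, up to logarithms, and includes the five-loop hard term. We represent it by an effective coefficient $h$.

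For the coupling we follow Refs.~\cite{Bors,Hel} in taking three-loop running and $T_c/\Lambda_{\overline{\rm MS}}=1.26(7)$:
\be
 \alpha=\frac{1.1424}t-\frac{0.9630\ln t}{t^2}+\frac{0.4143+0.8118(\ln t-1)\ln t}{t^3},\qquad t=4.138+2\ln\frac T{T_c}.
\ee
Table~\ref{tab} compares \eq{P} with the results of Giusti and Pepe \cite{GP}. These were obtained from the entropy density and are independent of the data used in Ref.~\cite{JP}.

\begin{table}[ht]
\caption{Terms of \eq{P}, and the value of $h$ that each lattice point of Ref.~\cite{GP} requires. Errors are those of the lattice data, which are strongly correlated. The last column uses $h=-3.84\cdot10^4$, fixed at $10.22\,T_c$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$T/T_c$&$\alpha$&$P_6$&$\delta_7$&$\delta_R$&$p/T^4$, lattice&$-h/10^4$&$p/T^4$, Eq.~\eq{P}\\ \hline
5.111&0.12421&0.8738&0.0219&0.0857&1.549(6)&4.03(14)&1.557\\
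7.228&0.11468&0.8953&0.0170&0.0643&1.592(6)&3.90(19)&1.594\\
10.22&0.10657&0.9107&0.0134&0.0494&1.619(6)&3.84(26)&1.619\\
20.44&0.09347&0.9308&0.0088&0.0310&1.650(7)&3.85(51)&1.650\\
40.89&0.08332&0.9429&0.0060&0.0207&1.671(7)&3.5(8)&1.668\\
81.78&0.07522&0.9509&0.0043&0.0144&1.684(7)&3.0(1.2)&1.679\\
231.3&0.06570&0.9586&0.0028&0.0090&1.695(7)&2.3(2.1)&1.690\\
1000&0.05584&0.9653&0.0016&0.0051&--&--&1.699
\end{tabular}
\end{ruledtabular}
\end{table}

With $h=0$, the prediction exceeds the lattice pressure by $0.05\,p_0$ at $10T_c$. This cannot be absorbed in $c_6$: it would require a shift of $q_c$ by $-1300$, five times its error.

The excess does, however, scale like the first omitted order. It falls by a factor of 3.3 between $5T_c$ and $20T_c$, while $h$ changes by only $5\%$. If the excess is written as a power $a^\nu$, these two temperatures give $\nu=4.2\pm0.4$. The error allows for a common shift of the data and for the uncertainty of $q_c$. Fixing $h$ at $T_*=10.22\,T_c$, we obtain
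\be
 h=-(3.8\pm0.8)\cdot10^4 ,
 \label{h}
\ee
where the error is dominated by $q_c$. With this one number, \eq{P} agrees with every entry of Table~\ref{tab} from $7T_c$ upward within one standard deviation.

At $10^3T_c$, the input at $T_*$ enters with the small weight $\rho=(a/a_*)^4=0.075$. The uncertainties of $p/T^4$ are as follows.
\begin{itemize}
\item The lattice input gives $0.006\rho=0.0005$.
\item Varying $R(0)$ by $0.005$, with the change tapering linearly to zero at $u=0.39$, shifts $F_R$ by a constant. This is equivalent to changing $q_c$ by $70$. The combined error $\delta q_c=260$ gives $(p_0/T^4)\,\delta q_c\,(a^3-\rho a_*^3)=0.0012$.
\item The error of $T_c/\Lambda_{\overline{\rm MS}}$ nearly cancels between the two temperatures and is negligible.
\item To estimate logarithms and higher orders, we replace $a^4$ by $a^\nu$ with $\nu=4\pm\frac12$ and readjust $h$. This gives $+0.0019$ and $-0.0026$.
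\end{itemize}
Adding these in quadrature,
\be
 p/T^4\,\big|_{10^3T_c}=1.699\pm0.003 .
 \label{final}
\ee

\section{Discussion}

At $300T_c$, the term \eq{c7} is $1.3\%$ of $p_0$, about twice the term of order $\alpha^3$. It is therefore not negligible in the range where Ref.~\cite{JP} extracted $c_6$. Table~\ref{tab} suggests why it escaped notice there, and why $P_6$ alone lies close to the lattice data \cite{Hel,Gra}. The positive soft terms and the negative term $ha^4$ largely cancel. At $10T_c$ they are $+6.3\%$ and $-5.1\%$. Truncating the series at $n=7$ thus worsens the agreement with the data, and the two five-loop contributions, soft and hard, should be kept together.

The size of $h$ is plausible, though our argument for this is only heuristic. The soft five-loop term is about $9\cdot10^3\,\hat g^4/\hat m$. If the nonzero Matsubara modes are treated as adjoint fields with $\hat m=|n|$, the four degrees of freedom with $|n|=1$ alone give a magnitude of $4\cdot10^4\,a^4$. This estimate says nothing about the sign. That hard $g^8$ terms might matter was anticipated in Ref.~\cite{HKLRS}.

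Two limitations should be noted. First, the four-dimensional data do not by themselves establish the cancellation. They can also be described by $P_6$ alone if $q_c$ is raised by about one standard deviation, which gives $1.696$ at $10^3T_c$. The evidence for $\delta_R$ comes from the three-dimensional simulations. Second, \eq{P} rises by $0.009$ in $p/T^4$ between $231T_c$ and $10^3T_c$, whereas the fit of Ref.~\cite{Bors} to its interaction measure rises by $0.011$. The difference lies within the error of \eq{final}, but a joint fit with the full covariances would be a sharper test.

We can now return to the integration constant. Comparing \eq{final} with the value $1.702(2)$, obtained by integrating the interaction measure upward \cite{Bors,JP}, gives
\be
 \Delta\sigma=-0.003\pm0.004 ,
\ee
instead of $-0.014$. To reach $1.688$ with \eq{P} would require $h\approx-10^5$. The pressure at $T_*$ would then be $0.84\,p_0$, against the measured $0.923(3)\,p_0$.

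There is also a simple reason not to expect the finite-size effect suggested in Ref.~\cite{JP}. For a fixed lattice geometry, the measured action difference is the derivative, with respect to the bare coupling, of a difference of finite-volume free energies. Its integral depends only on the two end points. A finite-size distortion confined to the vicinity of $T_c$ therefore integrates to zero. This argument does not cover cutoff effects in the peak of the interaction measure. However, Ref.~\cite{GP} finds a higher peak than Ref.~\cite{Bors}, whereas the proposed shift needs a lower one.

\section{Conclusions}

We have extended the weak-coupling pressure of the SU(3) gluon plasma from order $g^6$ to order $g^7$. Equations \eq{k7t} and \eq{k7} give the new term exactly in terms of one constant $A$ of three-dimensional gauge theory. Published simulations of that theory then yield $c_7=180\pm40$. We have not calculated $A$ analytically, and its extrapolation dominates the error. A five-loop calculation in EQCD could be inserted directly into \eq{c7A}.

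With the soft remainder kept to all orders, one effective coefficient of order $\alpha^4$ describes the lattice pressure of Ref.~\cite{GP} from $7T_c$ to $231T_c$. That coefficient is fitted, not derived. The resulting pressure at $10^3T_c$ has an estimated uncertainty of $0.2\%$. It agrees with the value of Ref.~\cite{Bors} and disfavors the slower approach to the free limit proposed in Ref.~\cite{JP}.

\end{document}
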